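# A short proof of the Jack–Johnson–Zervos theorem on the goodwill problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jack, Johnson and Zervos solved a discounted monotone follower problem for a general diffusion on $(0,\infty)$, with state-dependent payoff, cost and discount rate. We give a short proof of their theorem. We define the candidate value function as the payoff of the *uncontrolled* diffusion with a subsidy paid below the barrier. Its smoothness and one Hamilton–Jacobi–Bellman (HJB) inequality then hold by construction. The other inequality holds because an average of nonincreasing functions is nonincreasing. There is no auxiliary diffusion and no smooth-fit system, and one formula covers both cases of the theorem. Several of the original hypotheses are not needed.

## 1. The theorem

Let $W$ be a Brownian motion on a filtered probability space satisfying the usual conditions. A control is an adapted, nondecreasing, left-continuous process $Z$ with $Z_0=0$. The state takes values in $(0,\infty)$ and solves

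$$
dX_t=b(X_t)\,dt+dZ_t+\sigma(X_t)\,dW_t,\qquad X_0=x. \tag{1}
$$

Put $D_t=\exp\big(-\int_0^t r(X_s)\,ds\big)$. With $Z^c$ the continuous part of $Z$, write

$$
\int_0^T D_tF(X_t)\circ dZ_t=\int_0^T D_tF(X_t)\,dZ^c_t+\sum_{0\le t\le T}D_t\int_{X_t}^{X_{t+}}F(s)\,ds .
$$

The payoff and the cost up to time $T$ are

$$
P_T=\int_0^T D_t\,h(X_t)\,dt,\qquad C_T=\int_0^T D_t\,k(X_t)\circ dZ_t .
$$

A control is *admissible* if (1) has a unique non-explosive strong solution and $\mathbb E C_T<\infty$ for all $T$. Set

$$
J_x(Z)=\limsup_{T\to\infty}\mathbb E[P_T-C_T],\qquad v(x)=\sup_{Z\text{ admissible}}J_x(Z).
$$

Let $X^0$ and $D^0$ be the processes obtained with $Z\equiv0$. Define

$$
LF=\tfrac12\sigma^2F''+bF'-rF,\qquad RF(x)=\mathbb E_x\int_0^\infty D^0_t\,F(X^0_t)\,dt,
$$

$$
K(x)=\int_0^xk(s)\,ds,\qquad q=\frac{h+LK}{r}.
$$

We assume the following.

* **(H1)** The functions $b,\sigma$ are locally Lipschitz, $\sigma^2>0$, and $X^0$ is non-explosive. The function $r$ is continuous and $r\ge r_0$ for a constant $r_0>0$.
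* **(H2)** The function $h$ is continuous and $h/r$ is bounded below. The function $k\ge0$ is $C^1$ and $K$ is finite. Also $R|h|+R|LK|<\infty$ and $K=-R(LK)$.
* **(H3)** The function $q$ is $C^1$, and for some $x^*\ge0$ we have $q'\ge0$ on $(0,x^*]$ and $q'<0$ on $(x^*,\infty)$.

These follow from Assumptions 1–5 of [1], where our $rq$ and $rq'$ are called $Q$ and $\mathcal D_rQ$. We use the numbering of the arXiv version of [1].

Let $p'(x)=\exp\big(-\int_1^x2b/\sigma^2\big)$ be the scale density. Let $\phi$ be the decreasing fundamental solution of $LF=0$, recalled in Section 3. As in [1], put

$$
g(y)=\int_y^\infty \frac{q'(s)\,\phi'(s)}{p'(s)}\,ds .
$$

We are in **Case II** if $x^*>0$ and $g(0+)<0$, and in **Case I** otherwise.

**Theorem.** *Assume (H1)–(H3). Then $g$ is finite, and in Case II it has a zero in $(0,\infty)$. Let $a$ be any such zero in Case II, and let $a=0$ in Case I. Then*

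$$
v=K+R\big(r\,q(\cdot\vee a)\big). \tag{2}
$$

*This function is $C^2$ and solves the HJB equation $\max\{Lv+h,\ v'-k\}=0$. Moreover:*

*(I) In Case I, $v=Rh$ and $Z\equiv0$ is optimal.*

*(II) In Case II, the control that jumps by $(a-x)^+$ at time $0$ and then reflects $X$ upwards at $a$ is admissible and optimal, and*

$$
v(x)=\begin{cases}Rh(x)+A\phi(x),&x\ge a,\\[2pt] v(a)-\int_x^ak(s)\,ds,&x<a,\end{cases}
\qquad A=\frac{k(a)-(Rh)'(a)}{\phi'(a)}\ge0. \tag{3}
$$

This contains the main result of [1], Theorem 7.

## 2. Previous proofs and what is new

**The original proof.** Jack, Johnson and Zervos [1] introduce a second diffusion $Y^0$, associated with the differentiated equation. They identify its fundamental solutions and express the derivative of a resolvent of $X^0$ as a resolvent of $Y^0$ (Proposition 2, Lemma 3, Proposition 4). They compute the resolvent of the reflected diffusion (Lemma 5). They then construct (3) by smooth fit, check the HJB equation in each case (Lemma 6), and finish with a verification argument.

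**The ratio method.** The simplest earlier method I know for problems of this kind is that of Alvarez [2]; see also Alvarez and Lempa [3]. Alvarez and Matomäki [4, §§2–3] give an account of it for downward control and constant $r$. In our setting it amounts to gluing the two pieces of (3) at a maximiser of $(k-(Rh)')/\phi'$, and finding the sign of the derivative of this ratio from Green's formula. It does not need $Y^0$.

Other variants of the problem are treated by Matomäki [5], Ferrari [6], Liang, Liu and Zervos [7], and, for Lévy processes, Mordecki, Muler and Oliú [8].

**What is new.** The contribution is the proof. We take (2) as the definition of the candidate, and reduce the HJB equation to the monotonicity of one tail average. This removes steps from both earlier arguments.

| Task | Original proof | Ratio method | This paper |
|---|---|---|---|
| Build a $C^2$ candidate $w$ | Glue two pieces by smooth fit | Glue two pieces at a maximiser | One resolvent |
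| Prove $Lw+h\le0$ | Compute from smooth fit | Compute from the first-order condition | True by construction |
| Prove $w'\le k$ | Use the resolvent of $Y^0$ | Differentiate Green's formula twice | Average a monotone function |
| Treat Case I | Separate argument with a limit at $0$ | Needs a separate argument | Put $a=0$ |

We also avoid the resolvent of the reflected diffusion. The proof does not use the non-explosion of $Y^0$ (Assumption 4 of [1]), the condition $r-b'+br'/r\ge r_0$ (Assumption 5(c)), or the condition $q(0+)<\infty$ in Assumption 5(d).

**Credit for the ingredients.** In their setting, Alvarez and Matomäki [4, §§3–4] record the formula for $Lv+h$ and a representation of $v$ by averages at the running extremum. They obtain these from the piecewise solution, whose optimality they take from [2]. We run the argument in the opposite direction. The representation of potentials through running extrema, of which (6) below is an instance, is developed in [9, 10]. Limits such as (7) are also known; see [12]. We prove both here. Step 3 is the usual verification argument.

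## 3. Standard facts

We use four textbook facts. All four are also taken as known in [1].

**Fundamental solutions** ([11, Ch. II]; see [12] for state-dependent $r$). Under (H1), the equation $LF=0$ has positive $C^2$ solutions $\phi,\psi$ with

$$
\phi'<0<\psi',\qquad \phi(0+)=\psi(\infty)=\infty,\qquad \phi\psi'-\phi'\psi=p' .
$$

The last identity fixes the normalisation of $\psi$.

**Green's formula** (same references). Let $m(ds)=2\,ds/(\sigma^2(s)p'(s))$. If $F$ is continuous and $R|F|<\infty$, then

$$
RF(x)=\int_0^\infty\psi(x\wedge s)\,\phi(x\vee s)\,F(s)\,m(ds), \tag{4}
$$

with absolute convergence. Moreover $RF\in C^2$ and $L(RF)=-F$.

**Itô's formula** [13, Ch. II]. For $F\in C^2$ and a solution of (1), up to any explosion,

$$
D_TF(X_{T+})=F(x)+\int_0^TD_t\,LF(X_t)\,dt+\int_0^TD_tF'(X_t)\circ dZ_t+M_T, \tag{5}
$$

where $M_T=\int_0^TD_t\,\sigma(X_t)F'(X_t)\,dW_t$.

**Reflection** [14]. Suppose $x\ge a$ and $b,\sigma$ are Lipschitz on $[a,\infty)$. Then (1) has a pathwise unique continuous strong solution $(X,Z)$ in which $X\ge a$ and $Z$ increases only when $X=a$. For locally Lipschitz coefficients, truncation gives the same result up to a possible explosion to $+\infty$.

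Note also that $Rr=1$, because $\int_0^TD_t\,r(X_t)\,dt=1-D_T$ and $D_T\le e^{-r_0T}$.

## 4. The proof

Put $N=-\phi'/p'>0$ and $\nu(ds)=r(s)\phi(s)\,m(ds)$. The equation $L\phi=0$ says that $dN=-\nu$. The Wronskian identity gives $N\psi\le1$, so $N(\infty)=0$. Hence $N(y)=\nu((y,\infty))$, and

$$
\bar f(y)=\frac1{N(y)}\int_y^\infty f\,d\nu
$$

is the $\nu$-average of $f$ over $(y,\infty)$. The resolvent is an average of these averages.

**Lemma.** *If $f$ is continuous and $R(r|f|)<\infty$, then $\bar f$ is finite and*

$$
R(rf)(x)=\int_0^1\bar f\Big(\phi^{-1}\big(\phi(x)/t\big)\Big)\,dt, \tag{6}
$$

$$
\lim_{x\to\infty}R(rf)(x)/\psi(x)=0. \tag{7}
$$

*Proof.* Finiteness of $\bar f$ follows from the absolute convergence of (4). The function $H=\psi/\phi$ increases from $0$ to $\infty$, and $H'=p'/\phi^2=(1/\phi)'/N$. By (4) and Fubini's theorem,

$$
R(rf)(x)=\phi(x)\int_0^\infty H(x\wedge s)f(s)\,\nu(ds)
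=\phi(x)\int_0^xH'(y)\int_y^\infty f\,d\nu\,dy
=\phi(x)\int_0^x\bar f\;d(1/\phi).
$$

The substitution $t=\phi(x)/\phi(y)$ gives (6). The first equality also gives

$$
\frac{R(rf)(x)}{\psi(x)}=\int_0^\infty\min\Big\{1,\frac{H(s)}{H(x)}\Big\}f(s)\,\nu(ds).
$$

The minimum decreases to $0$ as $x\to\infty$, so (7) follows by dominated convergence. ∎

We now prove the theorem. Adding $cr$ to $h$ adds the constant $c$ to $J_x$, $q$, $Rh$ and the right side of (2), and leaves $g$ unchanged. So we may assume that $h\ge0$.

### Step 1. The tail average is monotone

For the moment let $a\ge0$ be arbitrary, and put $f(y)=q(y\vee a)$. Then $R(r|f|)<\infty$, by (H2) and $Rr=1$. Fubini's theorem gives

$$
N(y)\big(f(y)-\bar f(y)\big)=-\int_y^\infty\!\!\int_y^s f'(z)\,dz\,\nu(ds)=-\int_y^\infty f'(z)N(z)\,dz=g(y\vee a). \tag{8}
$$

It applies because $f'$ is locally bounded and is nonpositive beyond $x^*$. Taking $a=0$ shows that $g$ is finite.

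By (H3), the continuous function $g(y)=-\int_y^\infty q'N$ is nondecreasing on $(0,x^*]$ and positive for $y\ge x^*$. Thus $g\ge0$ in Case I. In Case II it has a zero, and every zero lies in $(0,x^*)$.

From now on let $a$ be as in the theorem. In both cases $a\le x^*$, and $g(y\vee a)\ge0$ with equality for $y\le a$. Differentiating $N(y)\bar f(y)=\int_y^\infty f\,d\nu$ gives

$$
N\bar f{}'=N'\,(f-\bar f).
$$

Since $N'<0$, this and (8) show that

$$
\bar f\text{ is nonincreasing, and }\bar f=q(a)\text{ on }(0,a]. \tag{9}
$$

Statements about $(0,a]$ are empty when $a=0$.

### Step 2. The candidate solves the HJB equation

Define the subsidy $\delta=r(f-q)$. It is continuous and vanishes for $x\ge a$. It is nonnegative because $a\le x^*$. Set

$$
w=R(h+\delta).
$$

Then $w\in C^2$, $w\ge0$, and

$$
Lw+h=-\delta\le0,\quad\text{with equality for }x\ge a. \tag{10}
$$

Since $h+\delta=rf-LK$, (H2) gives $w=K+R(rf)$. This is the right side of (2).

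In (6), the point $\phi^{-1}(\phi(x)/t)$ lies in $(0,x]$ and increases with $x$. By (9), therefore, $w-K=R(rf)$ is nonincreasing and is constant on $(0,a]$. That is,

$$
w'\le k,\quad\text{with equality for }x\le a. \tag{11}
$$

Together, (10) and (11) give the HJB equation.

In Case I we have $\delta=0$, so $w=Rh$. In Case II, (4) gives $R\delta=A\phi$ on $[a,\infty)$, with $A=\int_0^a\psi\,\delta\,dm\ge0$. The equality in (11) then gives the second line of (3) and, at $x=a$, the stated value of $A$.

It remains to prove that $v=w$ and that the stated controls are optimal.

### Step 3. No control earns more than $w$

Let $Z$ be admissible. By (5), (10) and (11),

$$
0\le D_T\,w(X_{T+})\le w(x)-P_T+C_T+M_T .
$$

If $(\theta_n)$ is a localising sequence for $M$, this gives $\mathbb EP_{T\wedge\theta_n}\le w(x)+\mathbb EC_T$. By monotone convergence, $\mathbb E[P_T-C_T]\le w(x)$ for every $T$. Hence $J_x(Z)\le w(x)$.

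In Case I we have $J_x(0)=Rh(x)=w(x)$, which finishes that case.

### Step 4. In Case II, reflection earns $w$

If $x<a$, the initial jump costs $K(a)-K(x)$, which equals $w(a)-w(x)$ by (11). So we may assume that $x\ge a$.

Let $(X,Z)$ be the solution reflected at $a$. For $n>x$, let $\tau_n$ be the hitting time of $n$, and put

$$
d_n=\mathbb E[D_{\tau_n};\ \tau_n<\infty],\qquad \ell_n=\mathbb E\int_0^{\tau_n}D_t\,dZ_t .
$$

Up to $\tau_n$ the state stays in $[a,n]$, so the process $M$ in (5), stopped at $\tau_n$, is a martingale. Take expectations at $T\wedge\tau_n$ and let $T\to\infty$. Using $D_t\le e^{-r_0t}$, and monotone convergence for the $dZ$ term, we get

$$
F(n)\,d_n=F(x)+\mathbb E\int_0^{\tau_n}D_t\,LF(X_t)\,dt+F'(a)\,\ell_n .
$$

Taking $F=\phi$, $F=\psi$ and $F=w$ in turn gives

$$
\ell_n\le \frac{\phi(x)}{|\phi'(a)|}, \tag{12}
$$

$$
\psi(n)\,d_n\le\psi(x)+\psi'(a)\frac{\phi(x)}{|\phi'(a)|}, \tag{13}
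$$

$$
\mathbb EP_{\tau_n}-k(a)\,\ell_n=w(x)-w(n)\,d_n . \tag{14}
$$

By (13), $d_n\to0$. This conclusion uses only (H1), and $X$ does not depend on $r$. Applying it with $r\equiv1$ gives $\mathbb Ee^{-\tau_n}\to0$. So $\tau_n\uparrow\infty$ almost surely, and $X$ does not explode.

By (12), $\mathbb EC_\infty=k(a)\lim_n\ell_n<\infty$. Given $Z$, the solution of (1) is unique because $b$ and $\sigma$ are locally Lipschitz. Thus $Z$ is admissible.

Finally, (7) applied to $(h+\delta)/r$ gives $w(n)/\psi(n)\to0$. With (13), this gives $w(n)\,d_n\to0$. Monotone convergence in (14) now yields

$$
J_x(Z)=\mathbb EP_\infty-\mathbb EC_\infty=w(x).
$$

This completes the proof of the theorem. ∎

## 5. Two remarks on the statement

**The barrier need not be unique.** Lemma 6 of [1] asserts that $g$ has exactly one zero in Case II. This holds if $q$ is strictly increasing on $(0,x^*]$, but it can fail under the weak inequality assumed there.

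Take $b=0$, $\sigma(x)=\sqrt2\,x$, $r=2$ and $k=0$, so that $\phi(x)=1/x$ and $N(x)=x^{-2}$. Choose a smooth function $\gamma$ such that:

* $\gamma=-1$ near $0$, $\gamma=0$ on $[1,2]$, and $\gamma(x)=x^{-3}$ for large $x$;
* $\gamma'\ge0$ on $(0,3]$ and $\gamma'<0$ on $(3,\infty)$.

Let $h(x)=2\int_0^xs^2\gamma'(s)\,ds$, which is bounded. All the assumptions of [1] hold, and $g=\gamma$ vanishes on $[1,2]$. Our theorem shows that every zero of $g$ is an optimal barrier and gives the same value function.

**The hypotheses are strictly weaker than those of [1].** Take the non-explosive logistic diffusion with $b(x)=x(1-x)$ and $\sigma(x)=x$. Let $r=\tfrac12$, $k=1$ and $h(x)=\sqrt x$.

Then $q'(x)=x^{-1/2}+1-4x$, so (H3) holds. Since $2xb+\sigma^2=3x^2-2x^3\le1$, we have $\mathbb E(X^0_t)^2\le x^2+t$. This bound and Itô's formula for $e^{-t/2}X_t^0$ give (H2). But $r-b'=2x-\tfrac12$ is negative near $0$, so Assumption 5(c) of [1] fails.
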